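\documentclass[letterpaper,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Fl}{\mathcal{F}\ell}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pos}{pos}
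\DeclareMathOperator{\coker}{coker}

\title{Relative positions in affine Springer fibers and Lusztig's conjecture on $S$-cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lusztig proposed two ways of dividing an affine Weyl group into $S$-cells. One uses generic elements in the intersection of two Iwahori subalgebras. The other uses relative positions of irreducible components of an affine Springer fiber. He conjectured that the two agree for every element of a minimal root valuation stratum. Finkelberg, Kazhdan, and Varshavsky proved this for generic elements and reduced the full statement to a flatness conjecture. We disprove both conjectures. Lusztig's conjecture fails for every simple group of rank at least three outside type $A$, and it fails along a hypersurface of a minimal stratum. The proof separates two alcoves by a long translation, which reduces the problem to types $B_3$, $C_3$, and $D_4$. Finally, we obtain further counterexamples for symplectic groups from continued fractions with cubic partial quotients.
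\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Two irreducible components of a Springer fiber have a generic relative position, which is an element of the Weyl group. The elements that arise from a given nilpotent orbit form an $S$-cell, and the $S$-cells partition the Weyl group. Steinberg \cite{ste88} showed that for the symmetric group this construction is the Robinson--Schensted correspondence. Thus in type $A$ the $S$-cells are the two-sided Kazhdan--Lusztig cells.

For an affine Weyl group one uses the affine Springer fibers $\Fl_\gamma$ of Kazhdan and Lusztig \cite{kl88}. Nilpotent orbits are replaced by the minimal root valuation strata \cite{gkm09,fkv20}, one for each conjugacy class of the finite Weyl group. A stratum consists of infinitely many orbits, so the set $\sigma(\gamma)$ of generic relative positions of components of $\Fl_\gamma$ could vary along it. Lusztig conjectured that $\sigma(\gamma)$ is always equal to the $S$-cell of the stratum, a set defined without reference to $\gamma$.

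The strongest general result on this conjecture that we know is due to Finkelberg, Kazhdan, and Varshavsky \cite{fkv20}, who report that Yun obtained similar results. They proved it for generic $\gamma$, and they showed that the full statement follows from a flatness conjecture. In type $A$, Boixeda Alvarez, Ying, and Yue \cite{byy20} computed the relative positions for rectangular shapes by means of the affine matrix-ball construction \cite{cpy18}. More recently, Lusztig \cite{lus26} computed them for certain two-dimensional fibers, and Boixeda Alvarez and Hoang \cite{bh26} related a family of affine Springer fibers to Slodowy varieties.

Here we show that the conjecture is false for every simple group of rank at least three that is not of type $A$ (Theorem \ref{thm:main}). Hence the flatness conjecture is false as well. In the smallest counterexample the group is $\mathrm{Sp}_6$, the element $\gamma$ satisfies $\gamma^6=t^3$, and $\Fl_\gamma$ has dimension three. The translation by $(1,1,1)$ belongs to $\sigma(\gamma)$ but lies in the wrong $S$-cell.

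Our reduction to low rank is loosely modeled on the proof of Blasiak's conjecture by Kim and Pylyavskyy \cite{kp20}. They apply partial rotations to a stream of an affine permutation until it is far from the other entries, and then treat the separated pieces one at a time. We do something similar with two alcoves, which we pull apart by a translation that centralizes $\gamma$. Once they are far apart, the roots outside a Levi subgroup contribute to the dimension count in a way that is easy to compute. What remains is a problem in rank three or four. There we place the alcoves so that the relative position is constant on a product of two orbits of a Moy--Prasad subgroup. Cutting an affine Springer fiber by such orbits is a method of Goresky, Kottwitz, and MacPherson \cite{gkm06}, and descent to Levi subgroups already appears in \cite{kl88}.

Section \ref{sec:not} fixes notation, and Section \ref{sec:cells} reviews $S$-cells. Section \ref{sec:main} contains the conjecture and our main theorem. In Section \ref{sec:tools} we construct the alcoves and study the orbits through them. The main theorem is proved in Section \ref{sec:proof}. In Section \ref{sec:sp} we show that for symplectic groups the conjecture also fails on the stratum attached to $-1$.

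\section{Notation and definitions}\label{sec:not}

Let $G$ be a simply connected almost simple group over $\bC$ with maximal torus $T$, and let $\ft\subset\fg$ be their Lie algebras. We write $R\supset R^+$ for the roots and the positive roots, $W_0$ for the Weyl group, and $W$ for the affine Weyl group. Let $\rho^\vee$ be half the sum of the positive coroots, so that $\hgt\alpha=\alpha(\rho^\vee)$. We fix nonzero root vectors $E_\alpha\in\fg_\alpha$. Put $F=\bC((t))$ and $\overline F=\bigcup_k\bC((t^{1/k}))$, with $\val t=1$.

An affine root is a function $\alpha+m$ on $X_*(T)\otimes\mathbb R$, where $\alpha\in R$ and $m\in\bZ$. Its root space is $t^m\fg_\alpha$. An alcove $A$ determines an Iwahori subgroup $I_A\subset G(F)$, and hence a point $[A]$ of the affine flag variety $\Fl$. The Lie algebra of the pro-unipotent radical of $I_A$ is
\[
\fn_A=t\,\ft[[t]]\oplus\prod_{\alpha+m>0\text{ on }A}t^m\fg_\alpha .
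\]
Let $A_0$ be the fundamental alcove. Every pair $(b,b')\in\Fl\times\Fl$ is $G(F)$-conjugate to $([A_0],[xA_0])$ for a unique $x\in W$. We call $x=\pos(b,b')$ its relative position.

We give $\alpha+m$ and its root space the \emph{degree} $\hgt\alpha+2m$, and we give $t^m\ft$ the degree $2m$. Let $\fg_d\subset\fg(F)$ be the part of degree $d$, and put $\fg_{\ge d}=\prod_{e\geq d}\fg_e$. The same subscripts are used for $T$-stable subalgebras of $\fg$. For $Z\in\fg_d$ let $\overline Z\in\fg$ be its value at $t=1$. The map $Z\mapsto\overline Z$ identifies $\fg_d$ with the $(-1)^d$-eigenspace of $\theta=\Ad\rho^\vee(-1)$, and
\begin{equation}\label{eq:scale}
\Ad\bigl(\rho^\vee(t^{1/2})\bigr)Z=t^{d/2}\,\overline Z .
\end{equation}
For $d\ge1$ let $P_d\subset G(F)$ be the pro-unipotent group with Lie algebra $\fg_{\geq d}$, and put $P=P_1$. These are Moy--Prasad subgroups at the point $\rho^\vee/2$. Each $P_d$ is normal in $P$, and $P_d/P_{d+1}\cong\fg_d$.

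\section{Affine Springer fibers and $S$-cells}\label{sec:cells}

We follow the introduction of \cite{fkv20}. Let $\gamma\in\fg(F)$ be regular semisimple and topologically nilpotent. It is conjugate over $\overline F$ to some $y\in\ft\otimes\overline F$. The automorphism $t^{1/k}\mapsto e^{2\pi i/k}t^{1/k}$ sends $y$ to $w^{-1}y$ for a unique $w\in W_0$. Put $r(\alpha)=\val\alpha(y)>0$. The $W_0$-orbit $\tau=[w,r]$ is the \emph{type} of $\gamma$, and the elements of one type form a \emph{stratum}. For each $w$ there is a pointwise smallest function $r$ that occurs. The corresponding type is called \emph{minimal}.

The affine Springer fiber of $\gamma$ is
\[
\Fl_\gamma=\{g[A_0]\mid \gamma\in\Ad(g)\fn_{A_0}\}.
\]
It is equidimensional \cite{kl88}, and by \cite{bez96} its dimension is
\begin{equation}\label{eq:dim}
\delta_\tau=\frac12\Bigl(\sum_{\alpha\in R}r(\alpha)-\dim\ft/\ft^w\Bigr).
\end{equation}
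Let $\sigma(\gamma)$ be the set of $x\in W$ for which
\[
\dim\{(b,b')\in\Fl_\gamma\times\Fl_\gamma\mid\pos(b,b')=x\}=2\delta_\tau .
\]
These are exactly the generic relative positions of pairs of irreducible components. Tori over $F$ have trivial first Galois cohomology, so regular semisimple elements that are conjugate over $\overline F$ are conjugate over $F$. In particular they have the same set $\sigma(\gamma)$.

Now let $x=\pos([A],[A'])$. Exactly one stratum meets $\fn_A\cap\fn_{A'}$ in a dense open subset. Its type depends only on $x$ and is denoted by $\pi(x)$. The \emph{$S$-cell} of $\tau$ is $W_\tau=\pi^{-1}(\tau)$.

\begin{thm}[\cite{fkv20}]\label{thm:fkv}
The type $\pi(x)$ is minimal for every $x\in W$. For each minimal $\tau$ and each $x\in W$, the stratum of type $\tau$ has a dense open subset on which $x\in\sigma(\gamma)$ is equivalent to $x\in W_\tau$.
\end{thm}

The following test shows that an element lies outside an $S$-cell.

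\begin{lem}\label{lem:outside}
Let $\tau=[w,r]$ with $r\geq1/2$ everywhere. Suppose that $\fn_A\cap\fn_{A'}$ contains an element $Z$ such that $\ad Z$ has an eigenvalue of valuation less than $1/2$. Then $\pos([A],[A'])\notin W_\tau$.
\end{lem}
\begin{proof}
Write $\det(\lambda-\ad Y)=\sum_jc_j(Y)\lambda^{\dim\fg-j}$. All eigenvalues of $\ad Y$ have valuation at least $1/2$ if and only if $\val c_j(Y)\ge j/2$ for all $j$. This is a closed condition on $Y\in\fn_A\cap\fn_{A'}$. It holds for elements of type $\tau$ and fails for $Z$. Thus the elements of type $\tau$ are not dense.
\end{proof}

\section{Lusztig's conjecture and the main theorem}\label{sec:main}

We state the conjecture in the form given in \cite[Conjecture 0.8(b)]{fkv20}.

\begin{conj}[Lusztig]\label{conj}
If $\tau$ is minimal, then $\sigma(\gamma)=W_\tau$ for every $\gamma$ of type $\tau$.
\end{conj}

Let $M\subset G$ be a standard Levi subgroup with Lie algebra $\fm$ and roots $R_M$. Write $\ft=\ft_M\oplus\fz$, where $\ft_M$ is spanned by the coroots of $M$ and $\fz$ is the center of $\fm$. We always assume that the longest element $w_M$ of the Weyl group of $M$ acts on $\ft_M$ by $-1$. For $w=w_M$, the element $y$ of Section \ref{sec:cells} ranges over the regular elements of
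\begin{equation}\label{eq:cartan}
t^{1/2}\ft_M[[t]]\oplus t\,\fz[[t]].
\end{equation}
Hence the minimal type $\tau_M=[w_M,r]$ is given by
\[
r(\alpha)=\begin{cases}1/2&\text{if }\alpha|_{\ft_M}\neq0,\\ 1&\text{if }\alpha|_{\ft_M}=0.\end{cases}
\]
An element $y=t^{1/2}s+tz+\cdots$ of \eqref{eq:cartan} has these valuations exactly when $\alpha(s)\ne0$ for all roots of the first kind and $\alpha(z)\neq0$ for all roots of the second kind. If $\gamma$ is conjugate to such a $y$, we call $s$ a \emph{leading term} of $\gamma$.

Suppose that $G$ has rank at least three and is not of type $A$. Choose $M$ and a hypersurface $H\subset\ft_M$ from the table below. Here $s_i=e_i(s)$, where the $e_i$ are the usual coordinates of the root system of $M$.
\[
\begin{array}{|c|c|c|}
\hline
G&M&H\\
\hline
C_n\ (n\geq3)&C_3&s_1+s_2+s_3=0\\
B_n\ (n\geq3),\ F_4&B_3&s_1^2+s_2^2=s_3^2\\
D_n\ (n\geq4),\ E_6,\ E_7,\ E_8&D_4&s_1^2+s_2^2=s_3^2+s_4^2\\
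\hline
\end{array}
\]

\begin{thm}\label{thm:main}
Let $G$, $M$, and $H$ be as in the table. There are elements $\gamma$ of the minimal type $\tau_M$ with a leading term in $H$. For every such $\gamma$ the set $\sigma(\gamma)\setminus W_{\tau_M}$ is nonempty, and it is infinite if $M\ne G$. In particular, Conjecture \ref{conj} is false for $G$.
\end{thm}

\begin{cor}
For these groups, $\sigma(\gamma)$ is not constant on the stratum of type $\tau_M$, and there are elements $\gamma,\gamma'$ of different minimal types with $\sigma(\gamma)\cap\sigma(\gamma')\neq\emptyset$. The flatness conjecture of \cite{fkv20} is false.
\end{cor}
\begin{proof}
Take $x\in\sigma(\gamma)\setminus W_{\tau_M}$. For the first two claims, apply Theorem \ref{thm:fkv} to $x$ with the types $\tau_M$ and $\pi(x)$, respectively. The flatness conjecture implies Conjecture \ref{conj} by the last section of \cite{fkv20}.
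\end{proof}

\begin{example}\label{ex:sp6}
Let $G=M=\mathrm{Sp}_6$ and
\[
\gamma=E_{e_1-e_2}+E_{e_2-e_3}+E_{2e_3}+t^3E_{-2e_1},
\]
with root vectors scaled so that the characteristic polynomial is $\lambda^6-t^3$. Then $\gamma$ has type $\tau_G$ and leading term $(1,\omega,\omega^2)\in H$, where $\omega=e^{2\pi i/3}$. Formula \eqref{eq:dim} gives $\dim\Fl_\gamma=(9-3)/2=3$. The extra element of $\sigma(\gamma)$ is described in Example \ref{ex:alcoves}.
\end{example}

\begin{rmk}
The inclusion that fails is $\sigma(\gamma)\subset W_\tau$. We make no claim about the opposite inclusion, or about types $A$, $B_2$, and $G_2$.
\end{rmk}

\section{Orbits, pairs of alcoves, and translations}\label{sec:tools}

We first give a condition under which the relative position is constant on $P[A]\times P[A']$, and a lower bound for the dimension of $P[A]\cap\Fl_\gamma$. We then construct alcoves to which both apply. The hypersurface $H$ enters at the end, in Lemma \ref{lem:realize}.

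\subsection{Orbits of $P$}

\begin{lem}\label{lem:constant}
Suppose that no affine root of negative degree is positive on both $A$ and $A'$. Then every pair in $P[A]\times P[A']$ has relative position $\pos([A],[A'])$.
\end{lem}
\begin{proof}
Changing signs, we see that each affine root of positive degree is positive on $A$ or on $A'$. Thus
\[
\fg_d=(\fg_d\cap\fn_A)+(\fg_d\cap\fn_{A'})\qquad(d\geq1).
\]
So every element of $P_d$ can be written as $i\,g\,i'$ with $i\in P_d\cap I_A$, $g\in P_{d+1}$, and $i'\in P_d\cap I_{A'}$. Iterating and passing to the limit gives $P=(P\cap I_A)(P\cap I_{A'})$.

For $g,g'\in P$, write $g^{-1}g'=ii'$ according to this factorization. Then $(g[A],g'[A'])=gi\cdot([A],[A'])$.
\end{proof}

The next lemma is a form of the dimension count in \cite{gkm06}.

\begin{lem}\label{lem:count}
Let $\gamma\in\fg_{\geq1}$ have degree one part $\gamma_1$. If $Y=P[A]\cap\Fl_\gamma$ is nonempty, then
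\begin{equation}\label{eq:count}
\dim Y\ \geq\ \dim\frac{\fg_1}{\fg_1\cap\fn_A}+\dim\coker\Bigl(\ad\gamma_1\colon\fg_1\to\frac{\fg_2}{\fg_2\cap\fn_A}\Bigr).
\end{equation}
\end{lem}
\begin{proof}
Conjugation by $P$ does not change $\gamma_1$, so we may assume that $\gamma\in\fn_A$. Put $n_d=\dim\fg_d/(\fg_d\cap\fn_A)$ and choose $e$ with $\fg_{\geq e}\subset\fn_A$. The orbit $P[A]$ has dimension $\sum_{d\geq1}n_d$.

For $g\in P$, the difference $\Ad(g^{-1})\gamma-\gamma$ lies in $L=[\gamma_1,\fg_1]\oplus\fg_{\geq3}$. We obtain a morphism of varieties
\[
P/P_e\longrightarrow L/(L\cap\fn_A),\qquad g\longmapsto\Ad(g^{-1})\gamma-\gamma .
\]
Its zero fiber is the preimage of $Y$ under the orbit map. Since this fiber is nonempty, $Y$ has codimension at most $\dim L/(L\cap\fn_A)$ in $P[A]$. If $c$ is the dimension of the cokernel in \eqref{eq:count}, then $\dim L/(L\cap\fn_A)=n_2-c+\sum_{d\geq3}n_d$. Hence $\dim Y\geq n_1+c$.
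\end{proof}

\subsection{A pair of alcoves for $M$}

Let $\rho_M^\vee$ be half the sum of the positive coroots of $M$.

\begin{defn}
A nonempty set $J$ of simple roots of $M$ is \emph{admissible} if all its connected components have type $A_2$, and if $\rho_J^\vee=\sum_{\beta\in J}\beta^\vee$ satisfies $\alpha(\rho_J^\vee)\geq-2$ for all $\alpha\in R_M$.
\end{defn}

If $M$ has type $B_3$, $C_3$, or $D_4$, then $J=\{e_1-e_2,\,e_2-e_3\}$ is admissible, because $\rho_J^\vee$ is the coroot of $e_1-e_3$.

Fix an admissible $J$. Let $w_J$ be the longest element of its Weyl group, and put
\[
\kappa=\rho_M^\vee-\rho_J^\vee,\qquad \rho'=2\rho_J^\vee-\rho_M^\vee=w_Mw_J\rho_M^\vee .
\]
For $\alpha\in R_M$ we write $h(\alpha)=\alpha(\rho_M^\vee)=\hgt\alpha$ and $h'(\alpha)=\alpha(\rho')$. These are nonzero integers of the same parity, and
\begin{equation}\label{eq:sum}
h(\alpha)+h'(\alpha)=2\alpha(\rho_J^\vee)\geq-4 .
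\end{equation}
The involution $\alpha\mapsto-w_J\alpha$ of $R_M$ interchanges $h$ and $h'$. On the span of $J$ we have $h=h'$.

The affine roots of $M$ cut $X_*(T)\otimes\mathbb R$ into regions. Let $D$ and $D'$ be the regions that contain $\varepsilon\rho_M^\vee$ and $\kappa+\varepsilon\rho'$, respectively, for small $\varepsilon>0$. Define
\[
U_J=\bigoplus\{\fg_\alpha\mid\alpha\in R_M,\ h(\alpha)\text{ is odd},\ h(\alpha)\leq1,\ h'(\alpha)\leq1\}.
\]

\begin{lem}\label{lem:pair}
The following statements hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item No affine root of $M$ of negative degree is positive on both $D$ and $D'$.
\item If $Z\in\fm_1$ and $\overline Z\in U_J$, then all affine roots occurring in $Z$ are positive on both $D$ and $D'$.
\item Exactly $(\#R_M^+-\dim\ft_M)/2$ affine roots of $M$ of degree one are negative on $D$. The same is true for $D'$.
\item If $\{\beta_1,\beta_2\}$ is a component of $J$, then $\beta_1$, $\beta_2$, and $1-\beta_1-\beta_2$ are positive on both $D$ and $D'$.
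\item The space $U_J$ contains $E_\alpha$ and $E_{-w_J\alpha}$ for every simple root $\alpha$ of $M$. It also contains $E_{-\beta}$ for every $\beta\in J$.
\end{enumerate}
\end{lem}
\begin{proof}
An affine root $\alpha+m$ of $M$ of degree $d$ takes the value $(d-h(\alpha))/2$ at $0$ and the value $(d-h'(\alpha))/2$ at $\kappa$. Hence it is positive on $D$ if and only if
\[
h(\alpha)\leq d-2\qquad\text{or}\qquad 0<h(\alpha)=d .
\]
The criterion for $D'$ is the same with $h'$ in place of $h$.

For $d<0$, positivity on both regions would give $h(\alpha)+h'(\alpha)\leq-6$, contrary to \eqref{eq:sum}. This proves (a). For $d=1$ the criterion reads $h(\alpha)\leq1$, which proves (b).

For (c) we must count the roots of odd height at least three. The number of roots of height $k\geq1$ is the number of exponents that are at least $k$ \cite{kos59}. All exponents of $R_M$ are odd, since $w_M=-1$ on $\ft_M$. So for $j\geq1$ there are equally many roots of heights $2j$ and $2j+1$. Thus exactly half of the nonsimple positive roots have odd height. The involution $-w_J$ gives the same count for $h'$.

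The three roots in (d) satisfy the criterion for $h$, and $h=h'$ on them. Finally, a simple root $\alpha$ has $h(\alpha)=1$ and $h'(\alpha)=2\alpha(\rho_J^\vee)-1\leq1$. The two values are interchanged for $-w_J\alpha$, and $h(-\beta)=h'(-\beta)=-1$ for $\beta\in J$. This proves (e).
\end{proof}

\begin{example}\label{ex:alcoves}
For $G=M=\mathrm{Sp}_6$ we have
\[
\rho_M^\vee=\bigl(\tfrac52,\tfrac32,\tfrac12\bigr),\qquad
\kappa=\bigl(\tfrac32,\tfrac32,\tfrac32\bigr),\qquad
\rho'=\bigl(-\tfrac12,-\tfrac32,-\tfrac52\bigr).
\]
Here $D=A_0=\{\frac12>e_1>e_2>e_3>0\}$ and $D'=A_0+(1,1,1)$. The affine roots $e_1-e_2$, $e_2-e_3$, $2e_3$, and $3-2e_1$ of Example \ref{ex:sp6} have degree one and are positive on both alcoves. The root $1-e_1+e_3$ is also positive on both, but has degree zero.

The relative position is the translation by $(1,1,1)$. As an affine permutation of period six it has window $[7,8,9,-2,-1,0]$. In the language of \cite{kp20}, it is obtained from the identity by three partial rotations of the stream in positions $1,2,3$ and three inverse partial rotations of the stream in positions $4,5,6$.
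\end{example}

\subsection{Pulling the alcoves apart}

Write $\fg=\fu^-\oplus\fm\oplus\fu$, where the roots of $\fu$ are $R^+\setminus R_M$. Choose $\nu\in X_*(T)$ on which the roots of $M$ vanish and the roots of $\fu$ are positive. Choose alcoves $A\subset D$ and $A'\subset D'$, and put
\[
A_N=A-N\nu,\qquad A'_N=A'+N\nu,\qquad x_N=\pos([A_N],[A'_N])\qquad(N\geq1).
\]
We still have $A_N\subset D$ and $A'_N\subset D'$. If $M=G$, then $\nu=0$. Otherwise the length of $x_N$ tends to infinity.

\begin{lem}\label{lem:far}
The following statements hold for $N\gg0$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For $d=1,2$, the algebra $\fn_{A_N}$ contains $\fu^-_d$ and meets $\fu_d$ in zero. The algebra $\fn_{A'_N}$ contains $\fu_d$ and meets $\fu^-_d$ in zero.
\item Every pair in $P[A_N]\times P[A'_N]$ has relative position $x_N$.
\item The element $x_N$ does not lie in $W_{\tau_M}$.
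\end{enumerate}
\end{lem}
\begin{proof}
The constant terms of the affine roots of degree at most two are bounded above. So for $N\gg0$, every such root of $\fu$ is negative on $A_N$, and every such root of $\fu^-$ is negative on $A'_N$. Applying this in degrees $\pm1$ and $\pm2$ gives (a).

It also shows that no root of negative degree outside $M$ is positive on both alcoves. Hence (b) follows from Lemmas \ref{lem:pair}(a) and \ref{lem:constant}.

By Lemma \ref{lem:pair}(d), the element $Z=E_{\beta_1}+E_{\beta_2}+tE_{-\beta_1-\beta_2}$ lies in $\fn_{A_N}\cap\fn_{A'_N}$. It belongs to a copy of $\mathfrak{sl}_3(F)$, where its characteristic polynomial is $\lambda^3-ct$ with $c\neq0$. Thus $\ad Z$ has an eigenvalue of valuation $1/3$, and Lemma \ref{lem:outside} gives (c).
\end{proof}

\subsection{Regular semisimple elements of $U_J$}

\begin{lem}\label{lem:realize}
Let $M$ and $H$ be as in Theorem \ref{thm:main}, and let $J=\{e_1-e_2,\,e_2-e_3\}$. If $s\in H$ and $\alpha(s)\ne0$ for all $\alpha\in R_M$, then $s$ is $M$-conjugate to an element of $U_J$.
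\end{lem}
\begin{proof}
It suffices to find $X\in U_J$ with the same characteristic polynomial as $s$ in the standard representation of $[\fm,\fm]$. Indeed, the semisimple part of $X$ is then conjugate to $s$, up to the diagram automorphism $e_4\mapsto-e_4$ in type $D_4$. That automorphism preserves $U_J$. Moreover, $X$ is semisimple because its semisimple part is regular.

The standard representation is $\langle v_1,v_2,v_3\rangle\oplus V_0\oplus\langle v_1^*,v_2^*,v_3^*\rangle$. Here $v_i$ has weight $e_i$, the $v_i^*$ are dual to the $v_i$, and $V_0$ is orthogonal to both. The dimension of $V_0$ is $0$, $1$, or $2$ in type $C_3$, $B_3$, or $D_4$. For $a\in\bC$, let $X_0$ vanish on $V_0$ and act by
\[
v_3\mapsto v_2,\quad v_2\mapsto v_1,\quad v_1\mapsto av_2,\qquad
v_1^*\mapsto-v_2^*,\quad v_2^*\mapsto-av_1^*-v_3^*,\quad v_3^*\mapsto0 .
\]
Each of its two $3\times3$ blocks has characteristic polynomial $p=\lambda^3-a\lambda$. All the operators $X$ below lie in $U_J$ by Lemma \ref{lem:pair}(e).

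\textbf{Case 1.} Suppose that $M$ has type $C_3$. Form $X$ by adding the maps $v_3^*\mapsto v_3$ and $v_1\mapsto c^2v_1^*$ to $X_0$. The directed graph of $X$ has one new cycle, which has length six and weight $c^2$. Therefore
\[
\det(\lambda-X)=p^2-c^2=(p-c)(p+c).
\]
Since $s_1+s_2+s_3=0$, we can choose $a$ and $c$ so that $p-c=\prod_i(\lambda-s_i)$. Then $p+c=\prod_i(\lambda+s_i)$, as required.

\textbf{Case 2.} Suppose that $M$ has type $B_3$ or $D_4$. For $\xi,\eta\in V_0$, form $X$ by adding to $X_0$ the maps
\[
v_1\mapsto\eta,\qquad v_3^*\mapsto-\xi,\qquad v\mapsto(\xi,v)v_3-(\eta,v)v_1^*\quad(v\in V_0).
\]
The coefficient of $v_1$ in $(\lambda-X_0)^{-1}v_3$ is $1/p$, and so is the coefficient of $v_3^*$ in $(\lambda-X_0)^{-1}v_1^*$. Taking the Schur complement on $V_0$ gives
\[
\det(\lambda-X)=p^2\det\nolimits_{V_0}(\lambda-B/p),\qquad Bv=(\xi,v)\eta+(\eta,v)\xi .
\]
A complex quadratic form in at most two variables is a product of two linear forms. Hence $B$ can be any self-adjoint operator on $V_0$.

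In type $B_3$, take $a=s_1^2+s_2^2=s_3^2$ and $B=-s_1^2s_2^2$. Then
\[
\det(\lambda-X)=\lambda(\lambda^2-a)(\lambda^4-a\lambda^2+s_1^2s_2^2)=\lambda\prod_{i=1}^3(\lambda^2-s_i^2).
\]
In type $D_4$, take $a=s_1^2+s_2^2=s_3^2+s_4^2$ and let $B$ have eigenvalues $-s_1^2s_2^2$ and $-s_3^2s_4^2$. Then
\[
\det(\lambda-X)=(\lambda^4-a\lambda^2+s_1^2s_2^2)(\lambda^4-a\lambda^2+s_3^2s_4^2)=\prod_{i=1}^4(\lambda^2-s_i^2).\qedhere
\]
\end{proof}

\section{Disproof of Lusztig's conjecture}\label{sec:proof}

\subsection{Components with the wrong relative position}

The next theorem applies to any $M$ as in Section \ref{sec:main} and any admissible $J$.

\begin{thm}\label{thm:general}
Let $\gamma$ have type $\tau_M$. Suppose that a leading term $s$ of $\gamma$ is $M$-conjugate to an element $X\in U_J$. Then $x_N\in\sigma(\gamma)\setminus W_{\tau_M}$ for all $N\gg0$.
\end{thm}
\begin{proof}
First we choose a convenient conjugate of $\gamma$. Let $y=t^{1/2}s+\cdots$ be an element of \eqref{eq:cartan} conjugate to $\gamma$, and take $g\in M$ with $\Ad(g)s=X$. The element $X$ is regular semisimple in $[\fm,\fm]$, with centralizer $\Ad(g)\ft_M$. The automorphism $\theta$ is inner on $[\fm,\fm]$ and sends $X$ to $-X$. It therefore acts on $\Ad(g)\ft_M$ by the unique Weyl group element that negates $X$, namely $-1$. Since $g$ fixes $\fz$, it follows from \eqref{eq:scale} that
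\[
\Ad\bigl(\rho^\vee(t^{-1/2})g\bigr)y\in\fm_{\geq1}.
\]
We may replace $\gamma$ by this element. Its degree one part $\gamma_1$ satisfies $\overline{\gamma_1}=X$.

Let $N$ be large enough for Lemma \ref{lem:far}, and put
\[
Y=P[A_N]\cap\Fl_\gamma,\qquad Y'=P[A'_N]\cap\Fl_\gamma .
\]
By parts (b) and (c) of that lemma, it is enough to prove that $Y$ and $Y'$ have dimension at least $\delta_{\tau_M}$. We treat $Y$ and write $\fn=\fn_{A_N}$. The argument for $Y'$ is the same, with $\fu$ and $\fu^-$ interchanged.

To see that $Y$ is nonempty, we show that
\begin{equation}\label{eq:onto}
\fm_d=[\gamma_1,\fm_{d-1}]+(\fm_d\cap\fn)\qquad(d\geq2).
\end{equation}
The Killing form of $\fg$ gives a perfect pairing of $\fm_d$ with $\fm_{-d}$. Let $Z\in\fm_{-d}$ annihilate the right side of \eqref{eq:onto}. Then $[\gamma_1,Z]=0$, and a comparison of root spaces shows that $Z\in\fn$. The element $\overline Z\in\fm$ commutes with $X$, so it is semisimple. If $Z\neq0$, then \eqref{eq:scale} shows that $\ad Z$ has an eigenvalue of valuation $-d/2$. This is impossible, because $\ad Z$ preserves the lattice $\fn$. Thus \eqref{eq:onto} holds.

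We have $\gamma_1\in\fn$ by Lemma \ref{lem:pair}(b). Using \eqref{eq:onto} for $d=2,3,\ldots$ in turn, we conjugate $\gamma$ by an element of $\exp\fm_{d-1}$ to move its degree $d$ part into $\fn$. This leaves the lower degrees unchanged. After finitely many steps we reach a $P$-conjugate of $\gamma$ in $\fn$, so $Y\neq\emptyset$.

Now we apply Lemma \ref{lem:count}. Both $\ad\gamma_1$ and $\fn$ respect the decomposition $\fg=\fu^-\oplus\fm\oplus\fu$. Hence the right side of \eqref{eq:count} is a sum of three nonnegative contributions. By Lemma \ref{lem:pair}(c), the contribution of $\fm$ is at least $(\#R_M^+-\dim\ft_M)/2$. By Lemma \ref{lem:far}(a), the contribution of $\fu$ is
\[
\dim\fu_1+\dim\fu_2-\dim[\gamma_1,\fu_1]=\dim\fu-\dim[\gamma_1,\fu_1].
\]
Let $k$ be the number of roots $\alpha$ of $\fu$ with $\alpha(s)\neq0$. The operator $\ad X$ on $\fu$ is semisimple of rank $k$ and anticommutes with $\theta$. So it interchanges the two eigenspaces of $\theta$ in its image bijectively, and $\dim[\gamma_1,\fu_1]=k/2$. Since $r(\alpha)=1/2$ for these $k$ roots and $r(\alpha)=1$ for the other roots of $\fu$, the contribution of $\fu$ is $\sum_{\alpha\in R^+\setminus R_M}r(\alpha)$. Altogether,
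\[
\dim Y\geq\frac{\#R_M^+-\dim\ft_M}{2}+\sum_{\alpha\in R^+\setminus R_M}r(\alpha)
=\sum_{\alpha\in R^+}r(\alpha)-\frac{\dim\ft_M}{2}=\delta_{\tau_M},
\]
where the last equality is \eqref{eq:dim}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first find $s\in H$ such that $\alpha(s)\neq0$ for every $\alpha\in R$ that is nonzero on $\ft_M$. If $M$ has type $B_3$ or $D_4$, then $H$ is an irreducible quadric, and so it is not contained in a finite union of hyperplanes. If $M$ has type $C_3$, then $G$ has type $C_n$. Every root of $G$ restricts on $\ft_M$ to a multiple of a root of $M$, and we may take $s=(1,\omega,\omega^2)$.

Next choose $z\in\fz$ such that $\alpha(z)\neq0$ for every root that vanishes on $\ft_M$. By Lemma \ref{lem:realize}, the element $s$ is $M$-conjugate to some $X\in U_J$. Let $\gamma_1\in\fm_1$ satisfy $\overline{\gamma_1}=X$. By \eqref{eq:scale}, the element $\gamma_1+tz\in\fg(F)$ is conjugate to $t^{1/2}s+tz$. It therefore has type $\tau_M$ and a leading term in $H$.

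Finally, let $\gamma$ be any element of type $\tau_M$ with a leading term in $H$. Lemma \ref{lem:realize} and Theorem \ref{thm:general} give $x_N\in\sigma(\gamma)\setminus W_{\tau_M}$ for $N\gg0$. If $M\neq G$, these elements have unbounded length. \qed

\section{Symplectic groups and continued fractions}\label{sec:sp}

For $G=\mathrm{Sp}_{2n}$ with $n>3$, Theorem \ref{thm:main} uses a proper Levi subgroup. We now take $M=G$, so that $\tau_G$ is the minimal type of the elliptic element $-1\in W_0$.

Let $s=(s_1,\ldots,s_n)$ be regular, which means that $s_i\neq0$ for all $i$ and $s_i\neq\pm s_j$ for $i\neq j$. Write
\[
\prod_{i=1}^n(\lambda-s_i)=f+g,
\]
where $f$ consists of the terms whose degree is congruent to $n$ modulo $2$. Then $f-g=\prod_i(\lambda+s_i)$, so $f$ and $g$ are coprime. Expand $f/g$ as a continued fraction by the Euclidean algorithm. The successive remainders alternate in parity. Hence the partial quotients are odd polynomials, and their degrees add up to $n$.

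\begin{thm}\label{thm:sp}
Let $\gamma$ have type $\tau_G$ and leading term $s$. Suppose that all partial quotients of $f/g$ have degree $1$ or $3$, and that at least one has degree $3$. Then $\sigma(\gamma)\setminus W_{\tau_G}$ contains an element that depends only on the sequence of these degrees. Different sequences give different elements. Every such sequence with sum $n$ occurs for some $\gamma$.
\end{thm}
\begin{proof}
Make the remainders monic and number them from the end. We get $f=q_k$ and $g=cq_{k-1}$ with $c\neq0$, where
\begin{equation}\label{eq:euclid}
q_0=1,\qquad q_1=p_1,\qquad q_j=p_jq_{j-1}-b_{j-1}q_{j-2}\quad(2\leq j\leq k).
\end{equation}
Here each $b_j$ is a nonzero constant, and each $p_j$ is $\lambda$ or $\lambda^3-a_j\lambda$. Put $b_k=c^2$.

Divide $1,\ldots,n$ into consecutive blocks of sizes $\deg p_1,\ldots,\deg p_k$. Let $J$ consist of the roots $e_i-e_{i+1}$ with $i$ and $i+1$ in the same block. The coordinates of $\rho_J^\vee$ lie in $\{0,\pm1\}$, so $J$ is admissible.

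Order the standard basis as $v_1,\ldots,v_n,v_n^*,\ldots,v_1^*$, and divide it symmetrically into $2k$ blocks. By Lemma \ref{lem:pair}(e), the space $U_J$ contains the matrices in $\mathfrak{sp}_{2n}$ whose directed graphs have only the following edges:
\begin{enumerate}[label=\textbullet]
\item from each basis vector to the preceding one;
\item from the first to the second vector of a block of size three in the first half, together with the mirror image of this edge;
\item from the first vector of a block to the last vector of the next block.
\end{enumerate}
Fix nonzero weights on the edges of the first kind. Every simple cycle consists of one edge of the second or third kind, followed by edges of the first kind. It is either a $2$-cycle inside a block or a cycle through all of two adjacent blocks. These cycles have even length, so mirror images have equal weights.

Choose $X$ so that the $2$-cycle in the $j$-th block has weight $a_j$, and the cycle through blocks $j$ and $j+1$ has weight $b_j$, for $j\leq k$. Expand the determinant as a sum over collections of disjoint cycles. By \eqref{eq:euclid}, the first $j$ blocks have characteristic polynomial $q_j$ for $j\leq k$, and so do the last $j$ blocks. Separating the terms that use the middle cycle, we obtain
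\[
\det(\lambda-X)=q_k^2-b_kq_{k-1}^2=f^2-g^2=\prod_{i=1}^n(\lambda^2-s_i^2).
\]
Thus $X$ is conjugate to $s$. Theorem \ref{thm:general} gives $\pos([D],[D'])\in\sigma(\gamma)\setminus W_{\tau_G}$.

Since $D=A_0$, this element determines $D'$. A root $\alpha+m$ of degree zero is positive on both $D$ and $D'$ exactly when $h(\alpha),h'(\alpha)\leq-2$. By \eqref{eq:sum}, this means that $h(\alpha)=h'(\alpha)=-2$, and so $\alpha(\kappa)=0$. The coweight $\kappa$ vanishes on $J$ and is positive on the other simple roots. Hence these $\alpha$ are exactly the lowest roots of the components of $J$. So $D'$ determines $J$, and with it the sequence of degrees.

Finally, let a sequence of degrees be given. Choose any $p_j$ as above and any nonzero $b_j$, and define $q_j$ by \eqref{eq:euclid}. The polynomials $q_k$ and $q_{k-1}$ are coprime. For generic $c$, the polynomial $q_k+cq_{k-1}$ therefore has distinct roots and is coprime to $q_k-cq_{k-1}$. Its roots form a regular $s$ with the required partial quotients. For the corresponding $X$, the element $\gamma\in\fg_1$ with $\overline\gamma=X$ has type $\tau_G$ and leading term $s$.
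\end{proof}

\begin{example}
Let $n=4$, and let $c_1,\ldots,c_4$ be the elementary symmetric functions of a regular $s$. Then
\[
f=\lambda^4+c_2\lambda^2+c_4,\qquad g=-c_1\lambda^3-c_3\lambda .
\]
If $c_1=0$, the partial quotients have degrees $3,1$. If $c_1\neq0$ and $c_1c_2=c_3$, they have degrees $1,3$. Thus for $\mathrm{Sp}_8$ the conjecture fails along two hypersurfaces of the stratum of type $\tau_G$, and Theorem \ref{thm:sp} gives a different extra element of $W$ on each.
\end{example}

\end{document}
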